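# SHARP DETECTION OF JUMPS IN A DISCRETELY OBSERVED PROCESS WITH IRREGULAR VOLATILITY

Claude

*Autonomous unpublished manuscript*

We construct a test for jumps which needs no semimartingale structure on the volatility, and we show that its power cannot be improved on the polynomial scale. The volatility may be rough, may jump and may depend on the price. Its irregularity enters through one index $v\ge2$, with $v=2$ for semimartingales and $v=1/H$ for fractional models. The test is consistent. Its asymptotic level is exactly $\alpha$ when the volatility does not vanish and the drift is bounded, and a conservative version is uniformly valid without these conditions. For local alternatives with arbitrary symmetric Lévy measures, an explicit integral $D_n$ decides detectability. If $D_n$ grows like a power of the sample size, the power tends to one. If it decays like a power, a continuous martingale in the null class produces the same observations, asymptotically in total variation. Already for $v=2$, the test detects alternatives against which the ratio test, the maximum test and their combination have only trivial power.

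**1. Introduction.** A jump of fixed size cannot stay hidden as the sampling interval shrinks, and most tests for jumps find it with probability tending to one. Consistency therefore says little about which test to use. The difficult jumps are those comparable in size to a Brownian increment. Whether they can be found depends on the volatility, because a quickly moving volatility also makes the increments non-Gaussian. This matters in view of the evidence that volatility is rough [Gatheral, Jaisson and Rosenbaum (2018)].

Aït-Sahalia and Jacod (2009), hereafter AJ, compare power variations at two frequencies. Their Theorem 6 states that, when the volatility is an Itô semimartingale, the resulting test has asymptotic level $\alpha$ on the set of continuous paths and is consistent. Fan and Fan (2011) reduce its variance, and Aït-Sahalia, Jacod and Li (2012) make it robust to noise. Other tests use bipower variation [Barndorff-Nielsen and Shephard (2006)], truncation [Mancini (2009), Podolskij and Ziggel (2010)] or the largest standardized increment [Lee and Mykland (2008); see Bibinger (2024) for a review]. Palmes and Woerner (2016) obtain the Gumbel limit of such a maximum for Hölder volatility with finitely many jumps, whose sizes must obey a bound which is sharp for their statistic. The closest recent work is Ma and Feng (2026). They combine the ratio and the maximum, for a continuous Itô volatility bounded away from zero, and compute the power against one family of dense local alternatives.

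Optimality has been studied for independent, identically distributed observations. Reiß (2013) tests the characteristics of a Lévy process. Carpentier, Duval and Mariucci (2021) bound the total variation distance between Lévy and Gaussian samples from above and below, using a test built from extremes and from third and fourth moments. The sharp boundary for sparse normal mixtures is due to Ingster (1997) and Donoho and Jin (2004), and Cai and Wu (2014) treat general mixtures. We know of no corresponding result when the null hypothesis contains stochastic volatility.

This paper strengthens Theorem 6 of AJ in three directions.

1. The semimartingale assumption on the volatility is replaced by a bound on its oscillations (Theorems 2 and 3). In particular, the Gumbel limit holds with rough volatility and with infinitely many volatility jumps of arbitrary size.
2. A conservative version of the test is valid uniformly over bounded classes of models (Theorem 1).
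3. Consistency is supplemented by the exact detection boundary, on the polynomial scale, for all symmetric Lévy alternatives (Theorem 4). This is the main result.

As an illustration of the last point, consider $n$ observations and about $n^{1-\beta}$ jumps, each equal to $\pm\sqrt{2r\log n}$ Brownian standard deviations. They can be detected if $r>\rho_v(\beta)$ and cannot if $r<\rho_v(\beta)$, where

$$
\rho_v(\beta)=\begin{cases}0,&0<\beta\le 1/v,\\[2pt] \dfrac{\beta-1/v}{v-1},&1/v<\beta\le 1-(1-1/v)^2,\\[6pt] (1-\sqrt{1-\beta})^2,&1-(1-1/v)^2<\beta<1.\end{cases}\tag{1}
$$

For $v=2$ this is the Ingster–Donoho–Jin boundary, so an unknown semimartingale volatility costs nothing. For $v>2$ the boundary appears to be new, and it quantifies the cost of roughness.

Sections 2 and 3 introduce the model, the alternatives and the statistics. Section 4 gives the behavior of the statistics on continuous paths, and Section 5 the level and power of the test. All proofs are in Section 6.

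**2. Setting and assumptions.** On a filtered space satisfying the usual conditions, we observe at times $t_i=i/n$, $0\le i\le n$, a semimartingale

$$
X_t=X_0+\int_0^t\sigma_s\,dW_s+A_t,\qquad 0\le t\le1.\tag{2}
$$

Here $W$ is a Brownian motion, $\sigma$ is adapted and càdlàg, and the adapted càdlàg process $A$ collects the drift and the jumps. Let $\Omega^c$ be the event that $X$ is continuous on $[0,1]$, and $\Omega^j$ its complement. Put $\|A\|=(\int_0^1b_s^2ds)^{1/2}$ if the path of $A$ has the form $\int_0^tb_s\,ds$, and $\|A\|=\infty$ otherwise. Fix a real number $v\ge2$ and set

$$
\omega_i=\sup_{t_{i-1}\le s\le t_i}|\sigma_s-\sigma_{t_{i-1}}|,\qquad
\Gamma_n=\sup_{s\le1}|\sigma_s|+\|A\|+\sum_{i=1}^n\omega_i^v .
$$

ASSUMPTION 1. In restriction to $\Omega^c$, the variables $\Gamma_n$ are finite and bounded in probability.

The sum $\sum\omega_i^v$ is bounded in probability in each of the following cases.

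- The paths of $\sigma$ have finite $v$-variation, that is, $\mathrm{Var}_v(\sigma)^v=\sup\sum_j|\sigma_{s_j}-\sigma_{s_{j-1}}|^v<\infty$, where the supremum is over all partitions.
- $\sigma$ is a semimartingale. Write it as a finite variation process plus a locally square integrable martingale, and use Doob's inequality.
- $v=1/H$, and $\sigma$ is a locally Lipschitz function of a continuous centered Gaussian process whose increments over a time $h$ have variance at most $Ch^{2H}$. By Dudley's bound, the oscillation of that process over a sampling interval has $v$th moment $O(1/n)$.

The property is preserved under sums and products. No restriction is placed on the dependence between $\sigma$, $W$ and the jumps.

PROPOSITION 1. *Assumption 1 of AJ implies Assumption 1 above, for every $v\ge2$.*

**3. The statistical problem.**

3.1. *Preliminaries.* As in AJ, the hypotheses concern the realized path. Critical regions $C_n$ for the null hypothesis of no jumps have asymptotic level $\alpha$ if $\mathbb P(C_n\mid\Omega^c)\to\alpha$, and are consistent if $\mathbb P(C_n\mid\Omega^j)\to1$. These statements are void when the conditioning event is null.

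To compare consistent tests, we use local alternatives

$$
X_t=X_0+\int_0^t\sigma_{s-}\,d(W_s+L_s)+A_t,\tag{3}
$$

in which everything may depend on $n$. The pair $(W,L)$ is a Lévy process in the underlying filtration, and $L$ is a symmetric pure jump process with Lévy measure $F_n$. The process $A$ is now only a drift. Let $\nu_n$ be the image of $F_n/n$ under $x\mapsto\sqrt n\,x$. It is the intensity of jumps per sampling interval, with sizes measured in Brownian standard deviations.

ASSUMPTION 2. In (3), $\inf_s\sigma_s>0$, the variables $\Gamma_n+1/\inf_s\sigma_s$ are bounded in probability, and $\int(\mu^2\wedge1)\,\nu_n(d\mu)\to0$.

The last condition says that the jumps do not add up to a second Brownian motion. It holds for every fixed Lévy measure.

3.2. *Measuring the visibility of jumps.* Write $\ell=\log n$ and

$$
G(s)=\begin{cases}1/v+(v-1)s^2,&0\le s\le1/v,\\ 2s-s^2,&1/v\le s\le1,\\ 1,&s\ge1.\end{cases}
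$$

The quantity which governs detection is

$$
D_n=\int(\mu^4\wedge1)\,n^{G(|\mu|/\sqrt{2\ell})}\,\nu_n(d\mu).\tag{4}
$$

Very small jumps contribute $n^{1/v}$ times their fourth cumulant. Jumps larger than $\sqrt{2\ell}$ contribute their expected number.

3.3. *The test statistics.* Let $\Delta_iX=X_{t_i}-X_{t_{i-1}}$, $Y_i=\sqrt n\,\Delta_iX$ and $k=\lceil\ell^4\rceil$. For $k<i\le n$, set

$$
s_i=\Big(\frac1k\sum_{j=i-k}^{i-1}Y_j^2\Big)^{1/2},\qquad d_i=s_i\vee\ell^{-1/4},\qquad T_i=\frac{|Y_i|}{d_i}.
$$

The first statistic is $M_n=\max_iT_i$, a Lee–Mykland maximum with a very short window.

The second is a smoothed and reweighted form of the higher criticism of Donoho and Jin (2004). Let $\mathsf t$ be a Student variable with $k$ degrees of freedom, and let $g_x(y)=(y-x)^+\wedge1$. For integers $1\le x\le x_n=\lfloor\sqrt{2\ell}\rfloor$, put

$$
Q_n(x)=\sum_{i>k}g_x(T_i),\qquad m_n(x)=(n-k)\,\mathbb Eg_x(|\mathsf t|),\qquad N_n(x)=n\,\mathbb P(|\mathsf t|>x-1),
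$$

$$
Q_n^*=\max_{1\le x\le x_n}\frac{Q_n(x)-m_n(x)}{N_n(x)^{1-1/v}} .
$$

Because $g_x$ is Lipschitz, the volatility can move a count of size $N$ by only about $N^{1-1/v}$. This explains the denominator.

The third statistic keeps the two-frequency comparison of AJ. It replaces powers by an averaged characteristic function, a tool used for volatility by Todorov and Tauchen (2012). With $f(y)=\int_0^1\cos(uy)\,du=y^{-1}\sin y$, put

$$
U_n=\sum_{j=1}^{\lfloor n/4\rfloor}\big[f(2Y_{4j-3})-f(Y_{4j-3}+Y_{4j-2}+Y_{4j-1}+Y_{4j})\big].
$$

Let $\phi$, $\Phi$ and $\bar\Phi=1-\Phi$ denote the standard normal density, distribution function and tail. Put $u_n(0)=2\sqrt\ell$, and for $0<\alpha<1$ define $u_n(\alpha)$ by $2n\bar\Phi(u_n(\alpha))=-\log(1-\alpha)$. The critical region is

$$
C_n(\alpha)=\{M_n>u_n(\alpha)\}\cup\{Q_n^*>\ell^{6v}\}\cup\{U_n>\ell^2n^{1-1/v}\}.\tag{5}
$$

**4. Limit theorems.** The first result is uniform in the model.

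THEOREM 1. *For every $K<\infty$,*

$$
\sup\ \mathbb P\big(C_n(0)\cap\{\Gamma_n\le K\}\big)\to0,
$$

*where the supremum is over all filtered spaces and all processes of the form (2).*

The second result gives the stable Gumbel limit of the maximum. The statistic $M_n$ does not involve $v$, so any finite $v$ will do here.

THEOREM 2. *Suppose that Assumption 1 holds and that, a.s. on $\Omega^c$, we have $\inf_s|\sigma_s|>0$ and $A$ is Lipschitz. Then, for $0<\alpha<1$ and every event $B\subset\Omega^c$,*

$$
\mathbb P\big(B\cap\{M_n>u_n(\alpha)\}\big)\to\alpha\,\mathbb P(B).
$$

**5. Testing for jumps.**

5.1. *The null hypothesis of no jumps.*

THEOREM 3. *Suppose that Assumption 1 holds.*

(a) *The region $C_n(0)$ has asymptotic level $0$.*

(b) *Under the hypotheses of Theorem 2, the region $C_n(\alpha)$ has asymptotic level exactly $\alpha$.*

(c) *For every $\alpha\in[0,1)$, we have $\mathbb P(C_n(\alpha)\mid\Omega^j)\to1$.*

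Under the assumptions of AJ, where $\sigma$ may vanish, the union of $C_n(0)$ with their critical region has asymptotic level exactly $\alpha$. It rejects whenever their test does, and it has the power described in Theorem 4(a) below. This use of a component of vanishing size is the power enhancement principle of Fan, Liao and Yao (2015).

5.2. *The null hypothesis that jumps are present.* By Theorem 3, the complement of $C_n(0)$ is a critical region with asymptotic level $0$ on $\Omega^j$ and asymptotic power $1$ on $\Omega^c$. Common jumps of $X$ and $\sigma$ are allowed.

5.3. *The detection boundary.*

THEOREM 4. *Let $\varepsilon>0$.*

(a) *Suppose that Assumption 2 holds and that $D_n\ge n^\varepsilon$ for large $n$. Then $\mathbb P(C_n(\alpha))\to1$ for every $\alpha\in[0,1)$.*

(b) *Suppose that $\int(\mu^2\wedge1)\,\nu_n(d\mu)\to0$ and that $D_n\le n^{-\varepsilon}$ for large $n$. Then there are continuous martingales $\widetilde X^n=\int\widetilde\sigma^n\,dW$ with*

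$$
\sup_{s}|\widetilde\sigma^n_s-1|\to0,\qquad \mathbb E\,\mathrm{Var}_v(\widetilde\sigma^n)^v\to0,
$$

*such that the total variation distance between the laws of $(\widetilde X^n_{t_i})_{i\le n}$ and $(W_{t_i}+L_{t_i})_{i\le n}$ tends to $0$. If $v=2$, each $\widetilde\sigma^n$ can be taken constant.*

*Consequently, any critical regions $C_n'$ satisfying $\limsup_n\sup\mathbb P(C_n'\cap\{\Gamma_n\le2\})\le\alpha$, with the supremum as in Theorem 1, have limiting power at most $\alpha$ against $W+L$.*

Thus the single test $C_n(0)$, which uses no knowledge of $F_n$, is optimal among uniformly valid tests up to a factor $n^{o(1)}$ in $D_n$. Two examples follow, in which the jumps have intensity $n^{1-\beta}$.

- *Sparse jumps.* For jumps $\pm\sqrt{2r\ell/n}$, with $r>0$ and $0<\beta<1$, we have $D_n=n^{G(\sqrt r)-\beta}$ for large $n$. This gives (1).
- *Dense jumps.* For jumps $\pm n^{-1/2-\gamma}$, with $\gamma\ge0$ and $\beta+2\gamma>0$, we have $D_n\asymp n^{1/v-\beta-4\gamma}$. The boundary is $\beta+4\gamma=1/v$.

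The gain over the earlier tests is strict even when the volatility is constant.

PROPOSITION 2. *Let $X=W+L$ in the sparse example, with*

$$
\tfrac12<\beta<\tfrac34,\qquad \beta-\tfrac12<r<(1-\sqrt{1-\beta})^2 .
$$

*For $v=2$, the power of (5) tends to $1$. The powers of the level $\alpha$ test in Theorem 6 of AJ, and of the Lee–Mykland test and the Cauchy combination test as defined by Ma and Feng (2026), all tend to $\alpha$.*

5.4. *The choice of $v$, and the scope of the results.* The index $v$ is an upper bound on the irregularity of the volatility, and it must be chosen in advance. This cannot be avoided. By Theorem 4(b), a test which is uniformly valid for $v$ is subject to the boundary for $v$ even when the true volatility is constant.

Theorem 4 does not cover asymmetric Lévy measures. It also leaves open the window $D_n=n^{o(1)}$, which for $v=2$ contains the symmetric dense alternatives of Ma and Feng (2026). Under their assumptions, the union of their region with $C_n(0)$ keeps their level and their power there.

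The results are asymptotic, and the logarithmic factors in (5) were chosen to make the proofs short. The statistics depend on the unit in which $X$ is measured, although the theorems hold in any fixed unit. We make no claim about finite samples or microstructure noise.

**6. Proofs.**

6.1. *Preliminaries.* We treat (2) and (3) together. In (3), write $L=L'+L''$, where $L''$ is the sum of the *large* jumps, those exceeding $n^{-1/2}$ in absolute value. In (2), put $L=L'=L''=0$. Let $\nu'$ be the restriction of $\nu_n$ to $[-1,1]$, and set

$$
\tau^2=1+\int\mu^2\,\nu'(d\mu),\qquad \pi_n=\nu_n(|\mu|>1),\qquad \kappa_n=\int(\mu^4\wedge1)\,\nu_n(d\mu).
$$

Then $\tau\to1$, $\pi_n\to0$ and $\pi_n\le\kappa_n$. We take $n$ large, so that in particular $\tau^2\le2$.

Let $X'=X-\int\sigma_-\,dL''$. A prime on a statistic means that it is computed from $X'$. Define

$$
Z_i=\sqrt n\,\Delta_i(W+L')/\tau,\qquad R_i=Y_i'-\tau\sigma_{t_{i-1}}Z_i,\qquad c_i=\tau|\sigma_{t_{i-1}}| .
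$$

The $Z_i$ are i.i.d. and independent of $L''$. We write $\|\cdot\|_v$ for the $\ell^v$ norm of a sequence, or the $L^v(\phi)$ norm of a function.

Fix $K\ge1$, and put $\Omega_n=\{\Gamma_n\le K\}$ and $\Omega_n^+=\Omega_n\cap\{\inf_s|\sigma_s|\ge1/K\}$. A statement holds *w.h.p.* if the part of $\Omega_n$ on which it fails has probability tending to $0$. In model (2), the constants and rates in Sections 6.1 and 6.2 depend only on $K$ and $v$.

LEMMA 1. *We have $\mathbb E(\|R\|_v^v\,1_{\Omega_n})\le C$. Hence $\|R\|_v\le\ell^{1/16}$ w.h.p.*

PROOF. Let $V_t=\sum_i\sup_{t_{i-1}\le s\le t_i\wedge t}|\sigma_s-\sigma_{t_{i-1}}|^v$, with $\sup\varnothing=0$. For $s\in(t_{i-1},t_i]$, set

$$
\eta_s=(\sigma_{s-}-\sigma_{t_{i-1}})1_{\{V_{s-}\le K\}},\qquad \zeta_i=\sqrt n\int_{t_{i-1}}^{t_i}\eta_s\,d(W_s+L_s').
$$

The process $\eta$ is adapted and left-continuous. The variables $\eta_i^*=\sup_{(t_{i-1},t_i]}|\eta|$ satisfy, everywhere,

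$$
\eta_i^*\le\omega_i,\qquad\sum_i(\eta_i^*)^v\le K.\tag{6}
$$

On $\Omega_n$ we have $R_i=\zeta_i+\sqrt n\,\Delta_iA$. The Burkholder–Davis–Gundy inequality and Kunita's inequality [Applebaum (2009), Theorem 4.4.23] give

$$
\mathbb E|\zeta_i|^v\le C\Big(1+\Big(\int\mu^2d\nu'\Big)^{v/2}+\int|\mu|^vd\nu'\Big)\mathbb E(\eta_i^*)^v\le C\,\mathbb E(\eta_i^*)^v .
$$

Finally, $\sum_i|\sqrt n\,\Delta_iA|^v\le(\sum_in(\Delta_iA)^2)^{v/2}\le\|A\|^v$. □

LEMMA 2. *Let $0<c'<c<1$, and suppose that $\int\mu^4d\nu'\le n^{-c}$. For large $n$, the law of $Z_1$ is within total variation distance $n^{-4}$ of a probability density $(1+h_1)\phi$, where $h_1$ is even and $|h_1|\le n^{-c'}$.*

PROOF. For complex $z$, symmetry and Taylor's formula give $\mathbb Ee^{zZ_1}=\exp(z^2/2+\varrho(z))$, with $|\varrho(z)|\le n^{-c}|z|^4e^{|\mathrm{Re}\,z|}$. Fourier inversion along the line $\mathrm{Re}\,z=y$ shows that the density $p$ of $Z_1$ satisfies

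$$
\frac{p(y)}{\phi(y)}=\int\phi(u)\,e^{\varrho(y+iu)}\,du .
$$

Let $|y|\le3\sqrt\ell$. For $|u|\le\ell$, we have $|\varrho(y+iu)|\le n^{-c+o(1)}$. For $|u|>\ell$, the Brownian part of $Z_1$ gives

$$
|\mathbb Ee^{(y+iu)Z_1}|\le e^{-u^2/(2\tau^2)}\,\mathbb Ee^{yZ_1},
$$

so the integrand is at most $e^{\varrho(y)-u^2/4}$ in modulus. Thus $|p/\phi-1|\le n^{-c+o(1)}$ on $I=[-3\sqrt\ell,3\sqrt\ell]$. Chernoff's bound gives $\mathbb P(Z_1\notin I)\le Cn^{-9/2}$. Take $h_1=(p/\phi-1)1_I-\int_I(p-\phi)$. □

Until the end of Lemma 3, assume that $L'=0$ or that the hypothesis of Lemma 2 holds. Let $\xi_1,\xi_2,\dots$ be i.i.d. standard normal. For measurable $0\le\Psi\le1$, Lemma 2 yields

$$
\mathbb E\Psi(Z_1,\dots,Z_{k+1})=\big(1+O(kn^{-c'})\big)\,\mathbb E\Psi(\xi_1,\dots,\xi_{k+1})+O(kn^{-4}),\tag{7}
$$

with no error when $L'=0$. Put

$$
\hat s_i^2=\frac1k\sum_{j=i-k}^{i-1}Z_j^2,\qquad T_i^0=\frac{|Z_i|}{\hat s_i},\qquad Q_n^0(x)=\sum_{i>k}g_x(T_i^0).
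$$

In the Gaussian case, $T_i^0$ is distributed as $|\mathsf t|$, and $\mathbb P(|\hat s_i-1|>y)\le2e^{-ky^2/8}$ for $0<y<1$. Together with (7), this shows that w.h.p.

$$
\max_i|\hat s_i-1|\le\ell^{-5/4},\qquad\max_i|Z_i|\le1.5\sqrt\ell,\qquad\max_iT_i^0\le1.6\sqrt\ell .\tag{8}
$$

The same deviation bound, and the inequality $\mathbb P(|\mathsf t|>y)\ge2\bar\Phi(y)$ which follows from Jensen's inequality, give uniformly in $1\le x\le x_n$

$$
1\le N_n(x)\le n,\qquad N_n(x)=n^{1-x^2/(2\ell)+o(1)}.\tag{9}
$$

Finally, define

$$
P_i=\Big(\frac1k\sum_{j=i-k}^{i-1}(Y_j'-\tau\sigma_{t_{i-1}}Z_j)^2\Big)^{1/2},\qquad e_i=\ell^{1/4}(T_i^0P_i+|R_i|),
$$

and $\mathcal E=\{i>k:P_i\vee|R_i|\vee\omega_i>\ell^{-2}\}$. Note that $P_i$ is $\mathcal F_{t_{i-1}}$-measurable.

LEMMA 3. *The following hold w.h.p.*

(a) *$\#\mathcal E\le\ell^{7v}$, $\|e\|_v\le\ell^5$, and $T_i'\le T_i^0+e_i$ for all $i>k$. On $\Omega_n^+$ we also have $|T_i'-T_i^0|\le e_i$ and $|d_i'-c_i\hat s_i|\le P_i$.*

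(b) *For all $x\le x_n$, we have $Q_n'(x)-\mathbb EQ_n^0(x)\le\frac12\ell^{6v}N_n(x)^{1-1/v}$. On $\Omega_n^+$ the bound holds for the absolute value.*

PROOF. (a) The triangle inequality gives $|s_i'-c_i\hat s_i|\le P_i$ and

$$
P_i\le\Big(\frac1k\sum_{j=i-k}^{i-1}R_j^2\Big)^{1/2}+\tau\hat s_i\sum_{j=i-k}^{i-1}\omega_j .
$$

Since $v\ge2$, Jensen's inequality, Lemma 1 and (8) give $\|P\|_v\le\|R\|_v+4k\|\omega\|_v\le C\ell^4$. The bounds on $\#\mathcal E$ and $\|e\|_v$ follow.

Next, $|Y_i'|$ differs from $T_i^0c_i\hat s_i$ by at most $|R_i|$. Hence

$$
\Big|T_i'-T_i^0-\frac{T_i^0(c_i\hat s_i-d_i')}{d_i'}\Big|\le\frac{|R_i|}{d_i'} .
$$

We always have $c_i\hat s_i-d_i'\le P_i$ and $d_i'\ge\ell^{-1/4}$. On $\Omega_n^+$ we have $c_i\hat s_i\ge\ell^{-1/4}$ by (8), so that $|c_i\hat s_i-d_i'|\le P_i$. This proves (a).

(b) Write $N=N_n(x)$. The summands of $Q_n^0(x)$ are $k$-dependent, so (7) gives $\mathrm{Var}\,Q_n^0(x)\le CkN$. By the Chebyshev and Markov inequalities, outside an event of probability $C/\ell$,

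$$
|Q_n^0(x)-\mathbb EQ_n^0(x)|\le\ell^3\sqrt N,\qquad\#\{i:T_i^0>x-1\}\le\ell N .
$$

Since $x_n/\ell\to0$, these bounds hold w.h.p. for all $x$ at once.

If $e_i\le1$ and $T_i^0\le x-1$, then $g_x(T_i')=g_x(T_i^0)=0$. As $g_x$ is nondecreasing, $1$-Lipschitz and bounded by $1$, Hölder's inequality gives

$$
Q_n'(x)-Q_n^0(x)\le\#\{i:e_i>1\}+\sum_{i:\,T_i^0>x-1}e_i\le\ell^{5v}+\ell^5(\ell N)^{1-1/v}.
$$

On $\Omega_n^+$ the same argument bounds the absolute value. We conclude because $N\ge1$ and $1-1/v\ge1/2$. □

The next lemma does not require the hypothesis of Lemma 2. Put $\bar\sigma_j=\sigma_{t_{4j-4}}$ and

$$
\chi(u)=\frac{u^2}2+\int(1-\cos u\mu)\,\nu_n(d\mu),\qquad
\bar U_n=\sum_{j=1}^{\lfloor n/4\rfloor}\int_0^1\big(e^{-\chi(2u\bar\sigma_j)}-e^{-4\chi(u\bar\sigma_j)}\big)\,du .
$$

Let $N''$ be the number of blocks $(t_{4j-4},t_{4j}]$ which contain at least two large jumps.

LEMMA 4. *We have $|U_n-\bar U_n|\le C\ell n^{1-1/v}+4N''$ w.h.p., on $\Omega_n$ in model (2) and on $\Omega_n^+$ in model (3).*

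PROOF. Let $\widehat U_n$ be obtained from $U_n$ by replacing each $Y_i$ in block $j$ with $\bar\sigma_j\sqrt n\,\Delta_i(W+L)$. Then $\widehat U_n-\bar U_n$ is a sum of bounded martingale differences, so it is at most $\ell\sqrt n$ in absolute value w.h.p. Since $\mathbb Ee^{\pm2Z_1}\le C$, we also have $\max_i|Z_i|\le\ell$ w.h.p.

Consider a block with at most one large jump, and let $w$ be the sum of $|R_i|+\ell\omega_i$ over the block. Corresponding arguments of $f$ in $U_n$ and $\widehat U_n$ have the forms $y+a\mu$ and $\bar y+\bar a\mu$, where $\mu$ is the rescaled large jump and

$$
|y-\bar y|\le Cw,\qquad|\bar y|\le C\ell,\qquad|a-\bar a|\le2w/\ell .
$$

Either $a=\bar a=0$, or both are at least $1/K$. We have $|f'(z)|\le C/(1+|z|)$, and $|\mu|\le K(|\bar y+a\mu|+|\bar y|)$ for $a\ge1/K$. Therefore $|\partial_af(\bar y+a\mu)|\le C\ell$ for such $a$.

The block thus contributes at most $Cw$ to $|U_n-\widehat U_n|$. By Hölder's inequality, the sum of the $w$ over all blocks is at most $n^{1-1/v}(\|R\|_v+\ell\|\omega\|_v)$. Each remaining block contributes at most $4$. □

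6.2. *Proof of Theorem 1.* Here $L=0$, so $\mathbb EQ_n^0(x)=m_n(x)$ and $\bar U_n=N''=0$. Lemmas 3 and 4 dispose of $Q_n^*$ and $U_n$.

Let $\mathcal P=\{i>k:P_i>\ell^{-2}\}$, which is a subset of $\mathcal E$. Whether $i\in\mathcal P$ is known at time $t_{i-1}$. The probability that one of the first $\lfloor\ell^{7v}\rfloor$ elements of $\mathcal P$ has $|Z_i|>\ell^{1/16}$ is therefore at most $2\ell^{7v}\exp(-\ell^{1/8}/2)$, which tends to $0$. With Lemma 1, we get w.h.p.

$$
|Z_i|\le\ell^{1/16}\quad\text{and}\quad T_i\le(K+1)\ell^{5/16}\qquad\text{for all }i\in\mathcal P.\tag{10}
$$

For $i\notin\mathcal P$, Lemmas 1 and 3 and (8) give $T_i\le1.6\sqrt\ell+C\ell^{5/16}$. Hence $M_n\le2\sqrt\ell$ w.h.p. □

6.3. *Proof of Theorem 2.* Fix $\delta>0$. Choose $K$ so that, for all $n$, outside a subset of $\Omega^c$ of probability at most $\delta$, the event $\Omega_n^+$ occurs and $A$ is $K$-Lipschitz. Write

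$$
u=u_n(\alpha)\sim\sqrt{2\ell},\qquad\lambda=-\log(1-\alpha),\qquad y_i=u(|Z_i|-u),\qquad y_i^-=(-y_i)^+ .
$$

*Step* 1. For every interval $I\subset[0,1]$, every real $y$ and every event $B$,

$$
\mathbb P\Big(B\cap\Big\{\max_{i>k,\ t_i\in I}y_i\le y\Big\}\Big)\to\mathbb P(B)\exp(-\lambda|I|e^{-y}).\tag{11}
$$

Indeed, we may replace $1_B$ by its conditional expectation given $W$. The variables $\exp(\int\theta\,dW-\frac12\int\theta^2ds)$, with $\theta$ bounded and deterministic, span a dense subspace of $L^2(\sigma(W))$. Under the probability having such a density, the $Z_i$ are independent normal variables with variance $1$ and means $O(n^{-1/2})$. Then $n\mathbb P(y_i>y)\to\lambda e^{-y}$ uniformly in $i$, which proves (11).

*Step* 2. We show that, for a constant $\Lambda$ and with probability at least $1-\delta$, the variables $\zeta_i$ of Lemma 1 satisfy

$$
u|\zeta_i|\le\Lambda\sqrt{\omega_i}\,\Big(1+\sqrt{y_i^-}\Big)\qquad\text{for all }i.\tag{12}
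$$

The idea is that, on an extreme interval, the volatility can only have moved appreciably just before the end.

Rescale the $i$th interval to $[0,1]$. This gives a Brownian motion $W^i$ and an integrand $\eta^i$, with $Z_i=W^i_1$ and $\zeta_i=\int_0^1\eta^i\,dW^i$. For $m\ge0$, let

$$
\theta_{i,m}=1\wedge\inf\{\theta:|\eta^i_\theta|>K2^{-m}\},\qquad w_{i,m}=1-\theta_{i,m}.
$$

By (6), $\theta_{i,0}=1$, and $w_{i,m}>0$ for at most $2^{mv}$ indices $i$. We have $\zeta_i=\sum_{m\ge1}\zeta_{i,m}$, where $\zeta_{i,m}$ is the integral over $(\theta_{i,m},\theta_{i,m-1}]$. By left-continuity, $|\eta^i|\le K2^{1-m}$ on that interval.

Apply the exponential martingale inequality conditionally at time $\theta_{i,m}$. For $a\ge1$, outside an event of probability at most $\sum_{m\ge1}4\cdot2^{mv}e^{-a^2m/2}$, we have for all $i$ and $m\ge1$

$$
|\zeta_{i,m}|\le K2^{1-m}a\sqrt{mw_{i,m}},\qquad|W^i_1-W^i_{\theta_{i,m}}|\le a\sqrt{mw_{i,m}} .\tag{13}
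$$

Next, the formula for the crossing of a line by Brownian motion gives, for $r>0$,

$$
\mathbb P\big(W_\theta\ge r(3+\theta)/4\text{ for some }\theta\le1\big)=\bar\Phi(r)+e^{-3r^2/8}\,\bar\Phi(r/2)\le3\phi(r)/r .
$$

Take $r=u+a/u$. Outside an event of probability at most $Ce^{-a}$,

$$
|W^i_\theta|\le u+a/u-u(1-\theta)/4\qquad\text{for all }i\text{ and }\theta.\tag{14}
$$

Choose $a$ so that the two exceptional probabilities add up to at most $\delta$.

Write $w=w_{i,m}$. Combining (13) and (14) with $a\sqrt{mw}\le uw/8+2a^2m/u$ gives

$$
y_i\le a+2a^2m-u^2w/8 .
$$

Hence $u\sqrt w\le5a\sqrt m\,(1+\sqrt{y_i^-})$, and (13) yields

$$
u|\zeta_{i,m}|\le10Ka^2m2^{-m}\Big(1+\sqrt{y_i^-}\Big).
$$

Moreover $\zeta_{i,m}=0$ unless $K2^{-m}<\omega_i$, and in that case $2^{-m}\le2^{-m/2}\sqrt{\omega_i}$. Summing over $m$ proves (12).

*Step* 3. For every fixed $\Lambda'$,

$$
\max\{\omega_i:i>k,\ y_i\ge-\Lambda'\}\to0\quad\text{in probability},\tag{15}
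$$

with $\max\varnothing=0$. To see this, fix $\epsilon>0$, and let $\mathcal J$ be the finite set of times at which $\sigma$ jumps by at least $\epsilon/2$ in absolute value. As $\sigma$ is càdlàg, for all large $n$ we have $\omega_i>\epsilon$ only if $[t_{i-1},t_i]$ meets $\mathcal J$.

Split $[0,1]$ into $p$ equal intervals $I_j$. Let $B_j$ be the event that $\#\mathcal J\le q$ and $\mathrm{dist}(\mathcal J,I_j)\le1/p$. Then $\sum_j\mathbb P(B_j)\le4q$, and (11) gives

$$
\limsup_n\mathbb P(\omega_i>\epsilon\text{ and }y_i\ge-\Lambda'\text{ for some }i>k)\le\mathbb P(\#\mathcal J>q)+4q\lambda e^{\Lambda'}/p .
$$

Let $p\to\infty$ and then $q\to\infty$.

*Step* 4. Put $\widetilde y_i=u(T_i-u)$. We work on the events of the first paragraph, (8), (10), (12) and Lemma 3. By (10), both $y_i$ and $\widetilde y_i$ tend to $-\infty$ uniformly over $i\in\mathcal P$.

For $i\notin\mathcal P$, we have $d_i=c_i(1+O(\ell^{-5/4}))$ and $Y_i=\sigma_{t_{i-1}}Z_i+\zeta_i+O(n^{-1/2})$. Also $\zeta_i=O(1)$ by (12), since $y_i^-\le u^2$. Therefore

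$$
|\widetilde y_i-y_i|\le K\Lambda\sqrt{\omega_i}\,\Big(1+\sqrt{y_i^-}\Big)+O(\ell^{-1/4}).
$$

Since $\omega_i\le K$, there is a constant $\Lambda'\ge1$ such that $y_i<-\Lambda'$ implies $\widetilde y_i<-1$. Over the other indices, $\widetilde y_i-y_i$ tends uniformly to $0$ in probability, by (15).

So, for $0<\epsilon<1$, outside a subset of $\Omega^c$ of probability at most $2\delta+o(1)$,

$$
\{\max_iy_i>\epsilon\}\subset\{M_n>u\}\subset\{\max_iy_i>-\epsilon\}.
$$

Apply (11) with $I=[0,1]$, and let $\epsilon$ and $\delta$ tend to $0$. □

6.4. *Proof of Theorem 3.* Part (a) follows from Theorem 1 and Assumption 1. The last two events in (5) are contained in $C_n(0)$, so (b) follows from (a) and Theorem 2.

For (c), on $\Omega^j$ let $i_n$ be the index of the interval containing the first jump of maximal size. Then $i_n>k$ eventually, and $\Delta_{i_n}X$ converges to that jump. The realized variance $S_n=\sum_i(\Delta_iX)^2$ is bounded in probability, and

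$$
T_{i_n}\ge\frac{|\Delta_{i_n}X|}{\sqrt{S_n/k}\vee n^{-1/2}} .
$$

Since $k\ge\ell^4$, it follows that $T_{i_n}/\sqrt\ell\to\infty$ in probability on $\Omega^j$. □

6.5. *Proof of Theorem 4(a).* We may assume $\varepsilon<1/v$. By Assumption 2, it suffices to prove rejection w.h.p. on $\Omega_n^+$, for each $K$. By passing to subsequences, we may assume that one of the following two cases holds for all $n$.

*Case* 1: $\kappa_n\ge n^{-1/v+\varepsilon/2}$. We have

$$
4\chi(u)-\chi(2u)=2\int(1-\cos u\mu)^2\,\nu_n(d\mu).
$$

Also $\int_0^1(1-\cos uz)^2du\ge(z^4\wedge1)/C$, and $\chi$ is bounded on $[-K,K]$ uniformly in $n$. Using $e^{-a}-e^{-b}\ge e^{-b}(b-a)$, we get $\bar U_n\ge n\kappa_n/C$ on $\Omega_n^+$.

Moreover $\mathbb EN''\le2n\pi_n^2=o(n\kappa_n)$. Lemma 4 now gives $U_n\ge n^{1-1/v+\varepsilon/2}/C$ w.h.p. on $\Omega_n^+$, so the test rejects.

*Case* 2: $\kappa_n<n^{-1/v+\varepsilon/2}$. Lemmas 2 and 3 apply with $c=1/v-\varepsilon/2$ and $c'=1/v-2\varepsilon/3$.

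*Step* 1. We choose a threshold. The contribution of $[-1,1]$ to $D_n$ is at most $Cn^{1/v}\kappa_n=o(n^\varepsilon)$. Split the rest according to whether $|\mu|$ lies in $(1,2],\dots,(x_n-1,x_n]$ or $(x_n,\infty)$. The function $G$ is $2$-Lipschitz and constant on $[1,\infty)$. Hence there is an integer $1\le j\le x_n$ such that

$$
\nu_n(|\mu|>j)\ge n^{\varepsilon-G(s)-o(1)},\qquad\text{where }s=j/\sqrt{2\ell}.
$$

Put $z=(vs)\wedge1$, $x=\lceil vj\rceil\wedge x_n$ and $N=N_n(x)$. By (9), $N=n^{1-z^2+o(1)}$. Checking the cases $z=vs$ and $z=1$ separately gives

$$
1-G(s)-(z-s)^2=(1-z^2)(1-1/v).\tag{16}
$$

*Step* 2. We count the exceedances created by jumps. Let $\mathcal I$ be the set of $i>k$ such that:

- the $k$ intervals preceding the $i$th contain no large jump;
- the $i$th interval contains exactly one large jump, whose rescaled size exceeds $j$ in absolute value;
- $\iota_iZ_i\ge x+2-j/\tau$, where $\iota_i$ is the sign of that jump.

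By independence, Lemma 2, the convergence $\tau\to1$ and (16),

$$
\mathbb E\#\mathcal I\ge(n-k)\,\nu_n(|\mu|>j)\,e^{-(k+1)\pi_n}\,n^{-(z-s)^2-o(1)}\ge N^{1-1/v}n^{\varepsilon-o(1)}.
$$

The indicators of $\{i\in\mathcal I\}$ are $k$-dependent, so the variance of $\#\mathcal I$ is at most $2k+1$ times its mean. Since $\#\mathcal E\le\ell^{7v}$, we get w.h.p.

$$
\#(\mathcal I\setminus\mathcal E)\ge N^{1-1/v}n^{\varepsilon-o(1)}.
$$

For $i\in\mathcal I\setminus\mathcal E$, we have $d_i=d_i'=c_i(1+O(\ell^{-5/4}))$ and

$$
\iota_iY_i\ge c_i\iota_iZ_i+(\sigma_{t_{i-1}}-\omega_i)j-|R_i|\ge c_i(x+2)-o(1).
$$

Hence $T_i\ge x+1$ and $g_x(T_i)=1$.

*Step* 3. We bound the exceedances destroyed by jumps. Let $\mathcal B$ be the set of $i>k$ for which $(t_{i-k-1},t_i]$ contains a large jump. Then $\mathcal I\subset\mathcal B$, and $T_i=T_i'$ outside $\mathcal B$. Therefore

$$
Q_n(x)\ge Q_n'(x)-\sum_{i\in\mathcal B}g_x(T_i')+\#(\mathcal I\setminus\mathcal E).
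$$

By Lemma 3(a), the sum is at most $\ell^{5v}+\#\{i\in\mathcal B:T_i^0>x-1\}$. By independence and (7), this count has mean at most $Ck\pi_nN$. Also, (7) gives $|\mathbb EQ_n^0(x)-m_n(x)|\le Ckn^{-c'}N$.

Now use $Nn^{-1/v}\le N^{1-1/v}$, Markov's inequality and Lemma 3(b). W.h.p. on $\Omega_n^+$,

$$
Q_n(x)-m_n(x)\ge N^{1-1/v}\big(n^{\varepsilon-o(1)}-n^{2\varepsilon/3+o(1)}\big).
$$

Thus $Q_n^*>\ell^{6v}$. □

6.6. *Proof of Theorem 4(b).* We first show that a small change in the law of an increment can be produced by a small change in the volatility. The construction is the embedding of Bass (1983), and what we add is the estimate (17). We use the inequality of Lépingle (1976): for $v>2$, every martingale $M$ satisfies $\mathbb E\,\mathrm{Var}_v(M)^v\le C_v\,\mathbb E\sup|M|^v$.

LEMMA 5. *Let $v>2$. Let $h$ be even, with $\sup|h|\le1/4$ and $\int h\phi=0$. There is a continuous process $\varsigma$, adapted to $W$, such that $\int_0^1\varsigma\,dW$ has density $(1+h)\phi$, $|\varsigma-1|\le3\sup|h|$, and*

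$$
\mathbb E\sup_\theta|\varsigma_\theta-1|^v+\mathbb E\,\mathrm{Var}_v(\varsigma)^v\le C_v\|h\|_v^v .\tag{17}
$$

PROOF. Let $\gamma(y)=\Phi^{-1}(\int_{-\infty}^y(1+h)\phi)$ and $\psi=\gamma^{-1}$. Both functions are odd, and $\psi(W_1)$ has density $(1+h)\phi$. For $y\ge0$,

$$
\bar\Phi(\gamma(y))=\bar\Phi(y)(1+\bar h(y)),\qquad\text{where }\bar h(y)=\frac1{\bar\Phi(y)}\int_y^\infty h\phi .
$$

The function $\phi\circ\bar\Phi^{-1}$ is increasing and concave on $[0,1/2]$, and it vanishes at $0$. Hence $\phi(\gamma(y))/\phi(y)$ lies between $1$ and $1+\bar h(y)$.

Since $\gamma'(y)=(1+h(y))\phi(y)/\phi(\gamma(y))$ a.e., the function $\gamma$ is bi-Lipschitz, and

$$
|\psi'(\gamma(y))-1|\le\tfrac43\big(|h(y)|+|\bar h(y)|\big)\qquad\text{for a.e. }y\ge0.
$$

Hardy's inequality in the variable $\bar\Phi(y)$ gives $\int_0^\infty|\bar h|^v\phi\le C_v\int_0^\infty|h|^v\phi$. By symmetry, $\mathbb E|\psi'(W_1)-1|^v\le C_v\|h\|_v^v$.

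Let $\varsigma_\theta=\mathbb E(\psi'(W_1)\mid W_\theta)$, which is a bounded continuous martingale. Itô's formula applied to $\mathbb E(\psi(W_1)\mid W_\theta)$ gives $\psi(W_1)=\int_0^1\varsigma\,dW$. The inequalities of Doob and Lépingle, applied to $\varsigma-1$, yield (17). □

We now prove the theorem. We may assume $\varepsilon<1/2$. Put $a=\sqrt{2\ell}$ and $w(\mu)=n^{G(|\mu|/a)}$.

*Step* 1. The variable $\sqrt n\,\Delta_1(W+L)/\tau$ equals $Z_1+J$, where $J=\sqrt n\,\Delta_1L''/\tau$. Write the law of $J$ as $e^{-\pi_n}\delta_0+\Pi$, where $\Pi$ corresponds to at least one large jump.

The function $G$ is nondecreasing and $G(s)/s$ is nonincreasing, so $G$ is subadditive. Thus $w(\mu+\mu')\le w(\mu)w(\mu')$ and $w(\mu/\tau)\le w(\mu)$. Since also $w\ge n^{1/v}$, we obtain

$$
\int w\,d\Pi\le\sum_{j\ge1}\frac{D_n^j}{j!}\le2n^{-\varepsilon},\qquad\Pi(\mathbb R)\le2n^{-1/v-\varepsilon}.\tag{18}
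$$

We also have $\int\mu^4d\nu'\le n^{-1/v-\varepsilon}$. By Lemma 2, the law of $Z_1+J$ is within total variation distance $n^{-4}$ of an even density

$$
q=(1+h_2)\Big(e^{-\pi_n}+\int E_\mu\,\Pi(d\mu)\Big)\phi,
$$

where $|h_2|\le n^{-1/v-\varepsilon/2}$ and $E_\mu(y)=e^{\mu y-\mu^2/2}$.

*Step* 2. Let $I=[-a,a]$ and $s=|\mu|/a$. Gaussian computations give

$$
\sup_IE_\mu=n^{2s-s^2},\qquad\int_IE_\mu^v\phi\le n^{v(v-1)s^2-((vs-1)^+)^2},\qquad\int_{I^c}E_\mu\phi\le2n^{-((1-s)^+)^2}.
$$

We have $G(s)\ge1-((1-s)^+)^2\ge2s-s^2$. The second exponent equals $vG(s)-1$ for $s\le1/v$, and $v(2s-s^2)-1$ for $s\ge1/v$. Consequently,

$$
\sup_IE_\mu\le w(\mu),\qquad\|E_\mu1_I\|_v\le n^{-1/v}w(\mu),\qquad\int_{I^c}E_\mu\phi\le2w(\mu)/n .
$$

Define the even function $h=(q/\phi-1)1_I-\int_I(q-\phi)$, which satisfies $\int h\phi=0$. Integrate the last three bounds against $\Pi$, using Minkowski's inequality, (18) and $n\bar\Phi(a)\to0$. We get

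$$
\sup|h|\to0,\qquad n\|h\|_v^v\to0,\qquad n\int|q-(1+h)\phi|\to0.\tag{19}
$$

Hence the $n$ normalized increments of $W+L$ are within total variation distance $o(1)$ of an i.i.d. sample from $(1+h)\phi$.

*Step* 3. If $v=2$, the $\chi^2$ divergence of that sample from a standard normal sample is $(1+\|h\|_2^2)^n-1$, which tends to $0$. We then take $\widetilde\sigma^n=\tau$.

If $v>2$, apply Lemma 5 to the rescaled Brownian motion $W^i$ of each sampling interval, obtaining $\varsigma^i$. Set

$$
\widetilde\sigma^n_{t_{i-1}+\theta/n}=\tau\varsigma^i_\theta\quad(0\le\theta<1),\qquad\widetilde\sigma^n_1=\widetilde\sigma^n_{1-}.
$$

This process is adapted and càdlàg, and it tends uniformly to $1$. The variables $\sqrt n\,\Delta_i\widetilde X^n/\tau$ are i.i.d. with density $(1+h)\phi$.

In any partition, each sampling interval contains at most two endpoints of increments which straddle different sampling intervals. Therefore

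$$
\mathrm{Var}_v(\widetilde\sigma^n)^v\le\tau^v\sum_i\Big(\mathrm{Var}_v(\varsigma^i)^v+2^v\sup_\theta|\varsigma^i_\theta-1|^v\Big).
$$

The expectation of the right side tends to $0$ by (17) and (19).

In both cases $\Gamma_n\to1$ in probability for $\widetilde X^n$, which gives the last assertion of the theorem. □

6.7. *Proofs of the propositions.*

PROOF OF PROPOSITION 1. The volatility in AJ is a semimartingale, so only $\|A\|$ needs attention. In this proof we use the notation $b,\delta,\kappa,\lambda$ of their equation (1).

Let $S=\inf\{t:X_t\ne X_{t-}\}$. The predictable set $\{(s,x):s\le S\wedge1,\ \delta(s,x)\ne0\}$ contains at most one atom of the Poisson measure. Taking compensators shows that $\int_0^{S\wedge1}\lambda(\delta(s,\cdot)\ne0)\,ds<\infty$ a.s.

On $\Omega^c$ we therefore have $A_t=\int_0^t(b_s-\delta'_s)\,ds$, with $\delta_s'=\int\kappa(\delta(s,x))\,\lambda(dx)$. By the Cauchy–Schwarz inequality and their Assumption 1(d), $(\delta_s')^2$ is at most a finite random constant times $\lambda(\delta(s,\cdot)\ne0)$. Since $b$ is càdlàg, $\|A\|<\infty$ on $\Omega^c$. □

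PROOF OF PROPOSITION 2. The first claim follows from Theorem 4(a). For the others, we compare the statistics computed from $W+L$ with those computed from $W$.

With probability tending to one, at most $\ell n^{1-\beta}$ intervals contain a jump, none contains two, and all $Y_i$ are $O(\sqrt\ell)$. The power and multipower sums of the $Y_i$ are of order $n$, and the jumps change them by $n^{1-\beta+o(1)}=o(\sqrt n)$. The standardized ratio statistic therefore changes by $o_{\mathbb P}(1)$.

Since $\sqrt r+\sqrt{1-\beta}<1$, there is $\delta>0$ such that, with probability tending to one, all the affected $|Y_i|$ are below $(1-\delta)\sqrt{2\ell}$ in both samples. The bipower window $K_n$ of Ma and Feng (2026) exceeds $\sqrt n$, and by a Poisson tail bound every window contains $O(\ell(1+K_nn^{-\beta}))$ jumps. The local variance estimators, rescaled by $n$, are uniformly $1+o_{\mathbb P}(1)$ for $W$, and the jumps change them uniformly by $o_{\mathbb P}(1/\ell)$.

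So, in both samples, the maximum is attained at an unaffected index, and the Gumbel-normalized maximum changes by $o_{\mathbb P}(1)$. Under $W$, the two statistics converge jointly to independent normal and Gumbel variables [Ma and Feng (2026), Theorem 2.1]. The same limit thus holds under $W+L$, and each of the three tests rejects with limiting probability $\alpha$. □
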